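\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hP}{\widehat P}
\numberwithin{equation}{section}

\begin{document}
\title{\large\textbf{Pattern formation and persistence beyond the tipping point\\ in a marsh model with nonlocal interactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marsh grass traps sediment nearby and diverts eroding flow farther away. Zaytseva, Shi and Shaw described this feedback by a reaction-diffusion system with a Mexican-hat kernel, and derived a linear instability condition for a biharmonic truncation of that system. We analyze the untruncated, nonlinear system. We find its exact instability threshold and show that the truncation always overestimates it, by a factor between the sharp bounds $1$ and $2$. We then prove that patterned steady states exist, and that a feedback of finite strength sustains them at \emph{every} level of environmental stress, however far beyond the tipping point of the uniform marsh. When erosion is slow, we determine the least such strength asymptotically, uniformly in the stress, and we prove that on long periodic domains there are stable patterns.
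\end{abstract}

\section{Introduction}

The edge of a tidal marsh is shaped by the grass that grows on it. Vegetation slows the water and collects sediment, while the flow that it deflects scours the bed some distance away \citep{wesenbeeck}. Scale-dependent feedbacks of this kind are a common explanation for regular patterns in ecosystems \citep{rk,borgogno}. They may also affect resilience, since a patterned ecosystem can survive conditions under which a uniform one collapses \citep{siteur,chen,rietkerk}.

\citet{zss}, cited below as ZSS, modeled the marsh edge by a cooperative grass-sediment system with a nonlocal term. They showed that the uniform marsh disappears when a stress parameter $e_1$ passes a tipping point. Their main result (Theorem 3.4 and Corollary 3.5 in the arXiv version) is a linear instability condition for the system in which the convolution is replaced by two terms of its Taylor series. The patterns themselves were found by simulation, and they appeared earlier in the original system than in the truncated one. ZSS also suggested that patterns let the marsh withstand harsher conditions; see \citet{zaytseva22} for a related model with mussels.

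Persistence beyond a tipping point has since been studied in other models. \citet{staal} formally derive modulation equations, and a criterion for the evasion of tipping, near a point where a Turing bifurcation meets the fold. \citet{voort} find both evasion and promotion of tipping in a savanna model. \citet{clifton} treat a scalar equation with nonlocal facilitation and competition, by a center manifold reduction near onset and by numerical continuation past the tipping point. In these studies the conclusions beyond the tipping point are either local or numerical. We know of no previous existence or stability theorem for patterns in the marsh model.

Here we work with the nonlocal system itself. Let $\la$ be the strength of the feedback and $\phi$ the scaled erosion rate. We prove the following.
\begin{enumerate}
\item The uniform state loses stability exactly at an explicit value $\la_*$. The biharmonic threshold $\la_B$ satisfies $\la_*<\la_B<2\la_*$, and both constants are sharp (Theorems \ref{t:lin} and \ref{t:comp}).
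\item If $e_1<1$, linear instability on a periodic domain implies that a pattern exists on that domain, with at most one exceptional value of $\la$ (Theorem \ref{t:mono}).
\item For any values of the other parameters there is a finite $\la_\infty$ such that, for $\la\ge\la_\infty$, patterns exist for all $e_1>0$ (Theorem \ref{t:all}).
\item Beyond the tipping point, the strength needed for survival equals an explicit function $\la_0(e_1)$ up to a factor $1+O(\sqrt\phi)$, uniformly in $e_1$ (Theorem \ref{t:sharp}). On long domains and for small $\phi$, stable patterns exist for arbitrarily large $e_1$ (Theorem \ref{t:stab}).
\end{enumerate}
The dispersion relation in item 1 is obtained in the standard way for kernel models \citep{borgogno}. The use of degree theory to find non-constant steady states follows \citet{louni}, and dividing an equation by its solution before integrating is familiar from the diffusive logistic equation \citep{lou}. The difficulty beyond the tipping point is that there is no uniform vegetated state to start from. We therefore treat the mean sediment level as a parameter and compute a degree on the set where the sediment budget is negative.

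Section 2 recalls the model, Section 3 contains the results and proofs, and Section 4 discusses their meaning and limits. One coefficient is computed in the Appendix.

\section{Model}

In the dimensionless form of ZSS, the grass density $G$ and sediment height $S$ satisfy
\begin{equation}\label{model}
\left\{\begin{aligned}
\partial_tG&=D_G\partial_x^2G+G\big(F(S)-G\big),\\
\partial_tS&=D_S\partial_x^2S+\phi\big(1-L(G)S\big)+\la S\,(P*G),
\end{aligned}\right.\qquad x\in\R,\ t>0,
\end{equation}
where
\[
F(S)=\frac{S-e_1}{S+p_1},\quad L(G)=\frac{\delta G+e_3}{G+e_3},\quad
P(x)=\frac{e^{-x^2/2\sigma_1^2}}{\sqrt{2\pi}\,\sigma_1}-\frac{e^{-x^2/2\sigma_2^2}}{\sqrt{2\pi}\,\sigma_2}.
\]
All parameters are positive, $\delta<1$ and $\sigma_1<\sigma_2$. The parameter $e_1$ is the sediment height that grass needs in order to grow. Solutions on $T=(-l,l)$ are understood to be $2l$-periodic. A \emph{pattern} on $T$ is a non-constant steady state with $G>0$ and $S>0$.

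Put $\beta=(\sigma_2^2-\sigma_1^2)/2$. The Fourier transform of the kernel is
\begin{equation}\label{Phat}
\hP(k)=e^{-\sigma_1^2k^2/2}-e^{-\sigma_2^2k^2/2}=k^2\int_{\sigma_1^2/2}^{\sigma_2^2/2}e^{-sk^2}ds .
\end{equation}
Thus $0<\hP(k)<1$ for $k>0$, and $\hP(k)/k^2$ decreases strictly from $\beta$ to $0$. For $G\ge0$ we have $\delta<L\le1$ and $L'<0$, and $|L'|$ is decreasing with $|L'(G)|\le\min\{1/e_3,1/(4G)\}$. We also use
\begin{equation}\label{b}
b(S):=SF'(S)=\big(1-F(S)\big)\frac{S}{S+p_1},\qquad
\frac{d\ln b}{d\ln S}=\frac{p_1-S}{p_1+S}\in(-1,1).
\end{equation}
In particular $b<1$ on $[e_1,\infty)$, and $b(S)\to0$ as $S\to\infty$.

\section{Results}

We begin with the uniform states, then settle their stability for a general cooperative system, and finally construct patterns for \eqref{model}.

\subsection{Spatially homogeneous model}

The degraded state $(0,1)$ always exists. By Theorems 3.2 and 3.3 of ZSS, for $e_1<1$ there is exactly one positive constant steady state $(G^*,S^*)$, and its kinetic Jacobian is cooperative with negative diagonal and positive determinant. By the same theorems there is a number $\bar e\ge1$, depending only on $p_1,e_3,\delta$, such that positive constant steady states exist for $e_1<\bar e$ and do not exist for $e_1>\bar e$. We call $\bar e$ the tipping point. It is a saddle-node in their Case I and equals $1$ in their Case II. Define
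\[
a(c)=L\big(\max\{F(c),0\}\big)-1/c,\qquad c>0 .
\]

\begin{lemma}\label{l:a}
We have $a>0$ on $[1/\delta,\infty)$. If $e_1>\bar e$, then $a>0$ on $[e_1,\infty)$. If $e_1<1$, then $a(c)$ has the sign of $c-S^*$.
\end{lemma}
\begin{proof}
The first claim follows from $L>\delta$. For $c\le e_1$ we have $a(c)=1-1/c$, and the zeros of $a$ in $(e_1,\infty)$ are the sediment levels of the positive constant steady states. The other claims follow by continuity.
\end{proof}

\subsection{Generalized Cooperative System with Nonlocal Interactions}

As in ZSS, let $f,g$ be smooth, let $d_{11},d_{22}>0$, and consider
\begin{equation}\label{gen}
\partial_tu=d_{11}\partial_x^2u+f(u,v),\qquad
\partial_tv=d_{22}\partial_x^2v+g(u,v)+\la v\,(P*u).
\end{equation}
Let $(u^*,v^*)$ be a positive constant steady state at which the Jacobian $\mathbf J$ of $(f,g)$ satisfies $f_u,g_v<0<f_v,g_u$ and $\Det\mathbf J>0$. Set
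\[
Q(z)=(d_{11}z-f_u)(d_{22}z-g_v)-f_vg_u,\qquad
\Lambda(k)=\frac{Q(k^2)}{f_vv^*\hP(k)},\quad k>0 .
\]

\begin{theorem}\label{t:lin}
The function $\Lambda$ has a unique critical point $k_*$, at which it attains its minimum $\la_*$.
\begin{enumerate}
\item If $\la<\la_*$, then $(u^*,v^*)$ is locally asymptotically stable under perturbations in $H^1(\R)$.
\item If $\la>\la_*$, it is unstable, and the growing wavenumbers form a single interval $(k_-,k_+)$, where $\Lambda(k_\pm)=\la$. Moreover, \eqref{gen} has a curve of non-constant periodic steady states that tend to $(u^*,v^*)$, with periods tending to $2\pi/k_+$.
\item On $T$, the state is stable for $\la<\la_T$ and unstable for $\la>\la_T$, where $\la_T=\min_{n\ge1}\Lambda(n\pi/l)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $z=k^2$. The quadratic $Q$ has positive coefficients, so $\ln Q$ is convex in $\ln z$. Also
\[
-\frac{d\ln\hP}{d\ln z}=\frac{\sigma_1^2z}{2}-\frac{\beta z}{e^{\beta z}-1}
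\]
has positive derivative. Hence $\ln\Lambda$ is strictly convex in $\ln k$. It tends to $\infty$ at both ends, which proves the first assertion.

The linearization of \eqref{gen} acts on the wavenumber $k$ by
\[
M(k)=\begin{pmatrix}f_u-d_{11}k^2&f_v\\ g_u+\la v^*\hP(k)&g_v-d_{22}k^2\end{pmatrix},
\qquad \Det M(k)=f_vv^*\hP(k)\big(\Lambda(k)-\la\big).
\]
The trace is negative, $M(0)=\mathbf J$, and the real parts of the eigenvalues tend to $-\infty$ as $k\to\infty$. The stability claims now follow from the principle of linearized stability \citep[Section 5.1]{henry}.

For the periodic states, rescale the period $2\pi/k$ to $2\pi$, restrict to even functions, and use $k$ as the parameter. The convolution becomes the multiplier $\hP(nk)$, which is smooth in $k$ in operator norm. Among the blocks $M(nk_+)$, $n\ge0$, only $M(k_+)$ is singular, and it has rank one. The transversality condition is $(\Det M)'(k_+)\ne0$, which holds because $\Lambda'(k_+)>0$. The theorem of \citet{cr} gives the curve.
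\end{proof}

Put $\bar\beta=(\sigma_1^2+\sigma_2^2)/4$. The moments used by ZSS are $P_2=-\beta$ and $P_4=-\beta\bar\beta$, so their truncation replaces $\hP$ by $P_B(z)=\beta z(1-\bar\beta z)$. Their instability condition says that $Q(z)<\la f_vv^*P_B(z)$ for some $z>0$, that is,
\[
\la>\la_B:=\min_{0<z<1/\bar\beta}\frac{Q(z)}{f_vv^*P_B(z)} .
\]

\begin{theorem}\label{t:comp}
For all parameter values, $\la_*<\la_B<2\la_*$. Neither constant can be improved.
\end{theorem}
\begin{proof}
Inserting $1-sz<e^{-sz}<1$ in \eqref{Phat} gives $P_B(z)<\hP(k)<\beta z$. Hence $\la_*<\la_B$.

Let $z_*=k_*^2$ and $z_1=1/(2\bar\beta)$. If $z_*\le z_1$, then $P_B(z_*)\ge\beta z_*/2>\hP(k_*)/2$. If $z_*>z_1$, then $Q(z_1)<Q(z_*)$. Since $\beta/2<\bar\beta$ and $\sinh$ is convex on $[0,\infty)$, we also have
\[
\hP(k_*)=2e^{-\bar\beta z_*}\sinh(\beta z_*/2)\le\frac{\beta}{\bar\beta}e^{-\bar\beta z_*}\sinh(\bar\beta z_*)<\frac{\beta}{2\bar\beta}=2P_B(z_1).
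\]
In both cases $\la_B<2\la_*$.

If $z_0$ minimizes $Q(z)/z$ and $\bar\beta z_0<1$, then $\la_*\ge Q(z_0)/(f_vv^*\beta z_0)\ge(1-\bar\beta z_0)\la_B$. So $\la_B/\la_*\to1$ as $\sigma_2\to0$. As $d_{11},d_{22}\to0$, the ratio tends instead to $\max\hP/\max P_B$. As $\sigma_1\to0$, we have $\max\hP\to1$ and $\max P_B=\beta/(4\bar\beta)\to1/2$, so this limit tends to $2$.
\end{proof}

The earlier onset that ZSS observed in the original system therefore occurs for all parameters on $\R$.

\subsection{Grass-Sediment Cooperative System with Nonlocal Interactions}

From now on $k=\pi/l$, and
\[
\alpha=D_Sk^2,\qquad d=D_Gk^2,\qquad R=\sqrt{\phi/D_S},\qquad \omega=lR/\sqrt3 .
\]
Note that $\phi/\alpha=3\omega^2/\pi^2\le\omega^2/3$. For $n\ge1$ and $s\ge e_1$ put
\[
\kappa_n=\frac{\la\hP(nk)}{\alpha n^2},\qquad
r_n(s)=\frac{F(s)b(s)}{F(s)+dn^2},\qquad \mu_n(s)=\kappa_nr_n(s).
\]
For $s>e_1$, all three sequences are positive and strictly decreasing in $n$. Let $\av f$ be the mean of $f$ over $T$, and write $\|f\|^2=\av{f^2}$ and $\Pi f=f-\av f$. Fourier series and the Cauchy--Schwarz inequality give
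\begin{equation}\label{poinc}
\|\Pi f\|\le\|f'\|/k,\qquad \|\Pi f\|_\infty\le(l/\sqrt3)\|f'\| .
\end{equation}

By the maximum principle, a nonnegative steady state on $T$ has $S>0$, and either $G>0$ or $(G,S)\equiv(0,1)$. Write $S=ce^h$ with $c>0$ and $\av h=0$. Divide the sediment equation by $S$ and separate its mean, using $\av{P*G}=0$. The steady state problem becomes
\begin{gather}
D_GG''+G\big(F(S)-G\big)=0,\label{eG}\\
-D_Sh''=\la P*G+\Pi\big[D_Sh'^2-\phi\big(L(G)-1/S\big)\big],\label{eh}\\
E:=D_S\|h'\|^2-\phi\av{L(G)-1/S}=0.\label{eE}
\end{gather}
The quantity $E$ is a sediment budget: along solutions of \eqref{model} it equals $\frac{d}{dt}\av{\ln S}$. Since $L\le1$,
\begin{equation}\label{apriori}
E\le0\quad\Longrightarrow\quad\|h'\|\le R\quad\Longrightarrow\quad\|h\|_\infty\le\omega .
\end{equation}
This bound depends on neither $\la$ nor $e_1$, which is the source of the uniformity in our results. A positive solution of \eqref{eG} also satisfies $\min F(S)\le G\le\max F(S)$.

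\begin{lemma}\label{l:est}
Let $G>0$ and $S=ce^h$ satisfy \eqref{eG} and \eqref{eh}, with $\|h'\|\le R$. Put $y=h'$ and $w=G'$, and let $\mathcal K$ multiply the $n$th harmonic by $\kappa_n$. Then
\begin{gather}
\|y-\mathcal Kw\|\le\omega\|y\|+\frac{\omega^2}{3}\big(\|1/S\|_\infty\|y\|+\|L'(G)\|_\infty\|w\|\big),\label{e1}\\
\|w\|\le\|b(S)\|_\infty\|y\|,\qquad \|w\|\le e^{2\omega}r_1(\max S)\|y\|.\label{e2}
\end{gather}
Suppose also that $ce^{-\omega}>e_1$ and $F(ce^{\pm\omega})/F(c)\in[1/\rho,\rho]$. If $\mathcal R$ multiplies the $n$th harmonic by $r_n(c)$, then
\begin{equation}\label{e3}
\|w-\mathcal Ry\|\le(\rho e^\omega-1)\,r_1(c)\|y\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be the mean-zero function with $\psi'=y-\mathcal Kw$. By \eqref{eh}, $-D_S\psi''=\Pi[D_Sy^2-\phi(L(G)-1/S)]$. Multiplying by $\psi$ and using \eqref{poinc}, we get
\[
\|\psi'\|^2\le\frac{l}{\sqrt3}\|y\|^2\|\psi'\|+\frac\phi\alpha\,\|L'(G)w+y/S\|\,\|\psi'\| ,
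\]
which gives \eqref{e1}.

Dividing \eqref{eG} by $G$ and differentiating gives $\mathcal A_Gw=b(S)y$, where $\mathcal A_Gw=w-D_G(w'/G)'$. This operator is self-adjoint on mean-zero functions, with quadratic form $\av{w^2+D_Gw'^2/G}$. For a constant $m>0$, the operator $\mathcal A_m^{-1}$ has multipliers $m/(m+dn^2)$. With $m=F(\max S)\ge G$ we have $\mathcal A_G\ge\mathcal A_m$, so $\|\mathcal A_G^{-1}\|\le m/(m+d)$. By \eqref{b}, $b(S)\le e^{2\omega}b(\max S)$. This proves \eqref{e2}.

Now take $m=F(c)$. Then $\rho^{-1}\mathcal A_m\le\mathcal A_G\le\rho\mathcal A_m$, and the same inequalities hold between the inverses. Therefore
\[
\|\mathcal A_G^{-1}\|\le\frac{\rho m}{m+d},\qquad
\|\mathcal A_G^{-1}-\mathcal A_m^{-1}\|\le\frac{(\rho-1)m}{m+d}.
\]
Since $|b(S)-b(c)|\le(e^\omega-1)b(c)$, estimate \eqref{e3} follows from
\[
w-\mathcal Ry=\mathcal A_G^{-1}\big[(b(S)-b(c))y\big]+b(c)\big(\mathcal A_G^{-1}-\mathcal A_m^{-1}\big)y.\qedhere
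\]
\end{proof}

Let $X$ be the space of even, mean-zero, $2l$-periodic $H^1$ functions, with norm $\|h'\|$. For $(c,h)\in(0,\infty)\times X$, equation \eqref{eG} is a logistic Neumann problem on $(0,l)$. It has a positive solution exactly when the principal eigenvalue of $D_G\partial_x^2+F(S)$ is positive, and that solution is unique \citep[Chapter 3]{cc}. Let $G$ be this solution, or $0$ if there is none. Then $G$ depends continuously on $(c,h)$, and smoothly where it is positive.

With this choice of $G$, the budget $E(c,h)$ is continuous and $E(c,0)=-\phi a(c)$. Inverting $-D_S\partial_x^2$ turns \eqref{eh} into $h=\Psi(c,h)$. The map $\Psi$ is completely continuous, because $W^{2,1}$ embeds compactly in $H^1$. Its fixed points with $E=0$ and $h\ne0$ are the even patterns. We have $\Psi(c,0)=0$, and for $c>e_1$ the derivative $\Psi_h(c,0)$ has eigenfunctions $\cos nkx$ with eigenvalues
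\begin{equation}\label{tau}
\tau_n(c)=\mu_n(c)+\frac{\phi}{\alpha n^2}\Big(|L'(F(c))|\,r_n(c)-\frac1c\Big),\qquad n\ge1.
\end{equation}
If no $\tau_n$ equals $1$, the index of $h=0$ is $(-1)^j$, where $j$ is the number of $n$ with $\tau_n>1$. For this formula and the other properties of the Leray--Schauder degree, see \citet{deimling}. By \eqref{apriori}, the open sets
\[
U_c=\{h\in X:E(c,h)<0\}
\]
lie in the ball of radius $R$. We write $\deg(c,V)$ for the degree of $I-\Psi(c,\cdot)$ on $V$.

\begin{lemma}\label{l:deg}
Let $c_1>e_1$ and $a>0$ on $[c_1,\infty)$. If there is no even pattern with $c\ge c_1$, then $\deg(c_1,U_{c_1})=1$.
\end{lemma}
\begin{proof}
For $c\ge c_1$ we have $0\in U_c$, and no fixed point has $E=0$. By homotopy invariance on the set $\{E<0\}$, the number $\deg(c,U_c)$ is independent of $c\ge c_1$.

Let $c$ be large and let $h\in U_c$ be a fixed point. Then $S\ge ce^{-\omega}>e_1$, so $G>0$. Multiply \eqref{eh} by $-h''$ and use $\av{h'^2h''}=0$ and \eqref{e2}:
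\[
\alpha\|y\|^2\le D_S\|y'\|^2=\la\av{y\,P*w}-\phi\av{L'(G)wy+y^2/S}
\le\Big(\la+\frac{\phi}{e_3}\Big)\|b(S)\|_\infty\|y\|^2 .
\]
Since $\|b(S)\|_\infty\to0$ as $c\to\infty$, this forces $h=0$. By \eqref{tau}, all $\tau_n(c)<1$ for large $c$, so the degree is $1$.
\end{proof}

Our first application turns linear instability into existence, at any distance from onset.

\begin{theorem}\label{t:mono}
Let $e_1<1$, and form $\Lambda$ and $\la_T$ at $(G^*,S^*)$. If $\la>\la_T$ and $\la\ne\Lambda(2\pi/l)$, then \eqref{model} has a pattern on $T$.
\end{theorem}
\begin{proof}
Let $N$ be the largest integer with $\Lambda(Nk)<\la$, so that $(N+1)k\ge k_+$. For $j\ge2$ we have $jN>N+1$ unless $N=1$ and $j=2$. With the hypothesis on $\la$, this gives $\Lambda(jNk)>\la$ for all $j\ge2$. A pattern of period $2l/N$ is a pattern on $T$, so we may replace $l$ by $l/N$. Using $L(G^*)=1/S^*$, one finds
\[
\Det M(nk)=\alpha n^2(G^*+dn^2)\big(1-\tau_n(S^*)\big).
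\]
Hence $\tau_1(S^*)>1>\tau_n(S^*)$ for $n\ge2$. By the implicit function theorem there are $c_-<S^*<c_+$ and a closed ball $V$ around $0$ such that, for $c\in[c_-,c_+]$, the only fixed point in $V$ is $0$, with index $-1$.

Suppose that there is no pattern. By Lemma \ref{l:a}, the only fixed point with $E=0$ is then $(S^*,0)$. Lemma \ref{l:deg} and additivity give $\deg(c_+,U_{c_+}\setminus V)=1-(-1)=2$. By homotopy invariance, $\deg(c_-,U_{c_-}\setminus V)=2$. Since $0\notin U_{c_-}$, excision and a further homotopy give $\deg(c,U_c)=2$ for all $0<c\le c_-$. But Jensen's inequality gives $E\ge\phi(1/c-1)$, so $U_c$ is empty for $c\le1$. This is a contradiction.
\end{proof}

For example, in the Case I simulation of ZSS ($e_1=0.7$, $\la=40$, $l=7\pi$), they find that the modes $2\le n\le12$ are unstable for the truncation. Since $P_B<\hP$, these modes are unstable for \eqref{model}, and Theorem \ref{t:mono} applies.

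The next criterion does not require a uniform vegetated state.

\begin{proposition}\label{p:crit}
Suppose that $s_1:=c_1e^{-\omega}>e_1$, that $a>0$ on $[c_1,\infty)$, and that $F(c_1e^{\pm\omega})/F(c_1)\in[1/\rho,\rho]$. Put $\ep=\omega+\frac{\omega^2}{3}\big(1/s_1+|L'(F(s_1))|\big)$ and $\mu_n=\mu_n(c_1)$. If
\begin{equation}\label{crit}
(\rho e^\omega-1)\mu_1+\ep<\min\{\mu_1-1,\ 1-\mu_2\},
\end{equation}
then \eqref{model} has an even pattern on $T$ with $G\ge F(s_1)$.
\end{proposition}
\begin{proof}
Let $h\in U_{c_1}$ be a fixed point. Then $S\ge s_1$, $G\ge F(s_1)>0$ and $\|w\|\le\|y\|$. We have
\[
(I-\mathcal K\mathcal R)y=\mathcal K(w-\mathcal Ry)+(y-\mathcal Kw).
\]
The left side has norm at least $\min\{\mu_1-1,1-\mu_2\}\|y\|$. By Lemma \ref{l:est}, the right side has norm at most $\big((\rho e^\omega-1)\mu_1+\ep\big)\|y\|$. Hence $h=0$. By \eqref{tau}, $|\tau_n(c_1)-\mu_n|\le\ep$, so $\tau_1>1>\tau_n$ for $n\ge2$. Thus $\deg(c_1,U_{c_1})=-1$. By Lemma \ref{l:deg} there is an even pattern with $c\ge c_1$, and it satisfies $S\ge s_1$ by \eqref{apriori}.
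\end{proof}

\begin{theorem}\label{t:all}
Suppose that $\omega\le1/10$ and $\hP(2k)\le\hP(k)$, and let
\[
\la\ge\la_\infty:=\Big(7+\frac{4}{p_1\delta}\Big)\frac{\alpha(1+2d)}{\hP(k)} .
\]
Then for every $e_1>0$, system \eqref{model} has a pattern on $T$ with $G\ge1/2$. Consequently, for any $l$ and any values of the other parameters, the same conclusion holds for all $\la$ above a finite value that is independent of $e_1$.
\end{theorem}
\begin{proof}
Let $s=2e_1+p_1+1/\delta$. On $[s,\infty)$ we have $a>0$, $F\ge1/2$ and $d\ln F/d\ln S=b/F\le1$. Moreover
\[
b(s)=\frac{e_1+p_1}{2(e_1+p_1)+1/\delta}\cdot\frac{s}{s+p_1}\ge\frac{1}{4+2/(p_1\delta)} .
\]
Hence $\mu_1(se^\omega)\ge\kappa_1e^{-\omega}b(s)/(1+2d)\ge\frac74e^{-1/10}>\frac32$. Since $\mu_1(c)\to0$ as $c\to\infty$, there is $c_1>se^\omega$ with $\mu_1(c_1)=3/2$. Then $\mu_2\le\mu_1/4=3/8$, we may take $\rho=e^\omega$, and $\ep\le\omega+\omega^2/2\le0.105$. The left side of \eqref{crit} is at most $\frac32(e^{1/5}-1)+0.105<0.44$, and the right side is $1/2$. Proposition \ref{p:crit} applies.

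For the last statement, replace $l$ by $l/N$. Both hypotheses hold when the integer $N$ is large.
\end{proof}

The constant $\la_\infty$ is far from optimal. When erosion is slow, we can find the correct one. For $e_1>\bar e$ define
\begin{equation}\label{la0}
\la_0(e_1)=\frac{\alpha}{\hP(k)}\left[\max_{0\le m\le1}\frac{m(1-m)(1-q+qm)}{m+d}\right]^{-1},\qquad q=\frac{p_1}{e_1+p_1}.
\end{equation}
The substitution $m=F(s)$ shows that the maximum equals $\max_{s\ge e_1}r_1(s)$. The function $\la_0$ is \emph{decreasing} in $e_1$, with limit $\alpha(\sqrt{1+d}+\sqrt d)^2/\hP(k)$ as $e_1\to\infty$.

\begin{theorem}\label{t:sharp}
Fix $l$ and all parameters other than $e_1$, $\la$ and $\phi$. There are $C,\phi_0>0$ such that the following hold for all $\phi<\phi_0$ and all $e_1>\bar e$.
\begin{enumerate}
\item If $\la\ge(1+C\sqrt\phi)\la_0(e_1)$, then \eqref{model} has a pattern on $T$.
\item If $\la\le(1-C\sqrt\phi)\la_0(e_1)$, then $(0,1)$ is the only nonnegative steady state on $T$.
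\end{enumerate}
\end{theorem}
\begin{proof}
Here $\omega$ is a fixed multiple of $\sqrt\phi$, and all constants below are independent of $e_1$ and $\la$.

Let $s_0$ maximize $r_1$, so that $\mu_1(s_0)=\la/\la_0$. Taking $m=1/2$ in \eqref{la0} gives $r_1(s_0)\ge1/(4+8d)$. Since $r_1\le F/d$, we get $F(s_0)\ge d/(4+8d)$. For every $c_1\ge s_0$, \eqref{b} gives $|F(c_1e^{\pm\omega})-F(c_1)|\le e^\omega-1$. So for small $\phi$ we have $s_1>e_1>1$, and we may take $\rho=1+O(\sqrt\phi)$. Thus there is $C_1$ such that the left side of \eqref{crit} is at most $C_1\sqrt\phi$ whenever $c_1\ge s_0$ and $\mu_1(c_1)\le2$.

Take $C>C_1$. In case 1 we can choose $c_1\ge s_0$ with $\mu_1(c_1)=1+C\sqrt\phi$. Then $\mu_2\le\mu_1\kappa_2/\kappa_1$, where $\kappa_2/\kappa_1<1$ is fixed. For small $\phi$ the right side of \eqref{crit} therefore equals $C\sqrt\phi$. Lemma \ref{l:a} and Proposition \ref{p:crit} give the pattern.

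For case 2, consider any steady state on $T$ with $G>0$. Then $\max S>e_1>1$, so $1/S\le e^{2\omega}$. Also $y\ne0$, since otherwise $S$ and $G$ would both be constant. From \eqref{e1} and \eqref{e2},
\[
1\le e^{2\omega}\frac{\la}{\la_0(e_1)}+\omega+\frac{\omega^2}{3}e^{2\omega}\Big(1+\frac1{e_3}\Big).
\]
This is impossible in case 2 if $C$ was chosen large enough and $\phi$ is small.
\end{proof}

As $l\to\infty$, the threshold $\la_0(e_1)$ decreases to $D_S/(\beta b^*(e_1))$, where
\[
b^*(e_1)=\max_{s\ge e_1}b(s)=\begin{cases}e_1/(e_1+p_1),&e_1\ge p_1,\\ (e_1+p_1)/(4p_1),&e_1\le p_1.\end{cases}
\]
Our last result shows that any strength above this limit supports stable patterns. By Theorem \ref{t:sharp}, the bound on $\la$ cannot be lowered.

\begin{theorem}\label{t:stab}
Let $e_0>\bar e$ and $\la>D_S/(\beta b^*(e_0))$. For every sufficiently large $l$ there is $\phi_0>0$ such that, for all $\phi<\phi_0$ and all $e_1\ge e_0$, system \eqref{model} has a pattern of minimal period $2l$ that is asymptotically stable, up to translation, under $2l$-periodic perturbations in $H^2$.
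\end{theorem}
\begin{proof}
\emph{Step 1: a compact parameter range.} Put $S=(e_1+p_1)e^H$ and let $q$ be as in \eqref{la0}. With $\Phi(H)=1-1/(e^H+q)$, the system becomes
\begin{equation}\label{GH}
\begin{aligned}
G_t&=D_GG_{xx}+G\big(\Phi(H)-G\big),\\
H_t&=D_S(H_{xx}+H_x^2)+\la P*G-\phi\big(L(G)-qe^{-H}/p_1\big).
\end{aligned}
\end{equation}
This is smooth in $q$ at $q=0$, which corresponds to $e_1=\infty$. We work with $q\in[0,q_0]$, where $q_0=p_1/(e_0+p_1)$. Note that $\Phi'=b(S)$ and $|\Phi''|\le\Phi'$. We regard $r_n=\Phi\Phi'/(\Phi+dn^2)$ and $\mu_n$ as functions of $H$.

On the range $e^H\ge\max\{q,1-q\}$, the function $\Phi'$ decreases to $0$ from a value that is at least $b^*(e_0)$. So the equation $\Phi'=D_S/(\la\beta)$ has exactly one root there, and $\Phi>0$ and $\Phi''<0$ at this root. The function $\mu_1$ is smooth up to $k=0$, where it equals $\la\beta\Phi'/D_S$. By the implicit function theorem and compactness, for small $k$ and all $q\in[0,q_0]$ there is a smooth $H_c(q,k)$ with
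\[
\mu_1(H_c)=1,\qquad\mu_1'(H_c)<0 .
\]
Let $m=\Phi(H_c)$, and let $a_0$ and $a_1$ be the value and the derivative at $H_c$ of $L(\Phi(H))-qe^{-H}/p_1$. We have $a_0>0$, by Lemma \ref{l:a} if $q>0$ and directly if $q=0$. By compactness, $m$, $\Phi'(H_c)$ and $a_0$ are bounded away from zero and $a_1$ is bounded, uniformly in $q$ and small $k$.

\emph{Step 2: reduction.} Fix such a $k$. For $\phi=0$, the constants $(\Phi(H),H)$ are equilibria of \eqref{GH}. The linearization at one of them acts on the $n$th harmonic by
\[
M_n=\begin{pmatrix}-\Phi-dn^2&\Phi\Phi'\\ \la\hP(nk)&-\alpha n^2\end{pmatrix},
\]
and $\Det M_n=\alpha n^2(\Phi+dn^2)(1-\mu_n)$ for $n\ge1$. At $H_c$, each of $M_0$ and $M_1$ has one zero and one negative eigenvalue, and $M_n$ is stable for $n\ge2$ because $\mu_n<1$.

The linear part is sectorial on $H^1\times H^1$ with compact resolvent, and the nonlinearity is smooth from $H^2\times H^2$ to $H^1\times H^1$. So near $(m,H_c)$ there is a three-dimensional center manifold, of any finite smoothness jointly with $(\phi,q)$, which is invariant under translations and reflections and contains all nearby equilibria \citep[Chapter 2]{hi}. Finitely many parameter neighborhoods cover $[0,q_0]$, so what follows is uniform in $q$.

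As coordinates we use $z=\av H-H_c$ and the first harmonic $A\cos(kx-\vartheta)$ of $H$. By symmetry, $\vartheta$ is constant in time, the points with $A=0$ are constant functions, the higher harmonics are $O(A^2)$, and the equations for $z$ and $A$ are even and odd in $A$ respectively. Put $B=A^2$. The reduced equations, the first of which is the mean of the equation for $H$, are
\begin{equation}\label{red}
\begin{aligned}
\dot z&=Z:=\tfrac12\alpha B+O(B^2)-\phi\big[a_0+a_1z+O(z^2+B+\phi)\big],\\
\dot A&=AW,\qquad W=\chi z+\gamma B+O(\phi+z^2+B^2).
\end{aligned}
\end{equation}
Each remainder is a sum of the indicated monomials times $C^1$ functions. The function $W(z,0,0)$ is the small eigenvalue of $M_1$ at $H_c+z$. Differentiating the characteristic equation gives
\[
\chi=\frac{\alpha(m+d)}{\alpha+m+d}\,\mu_1'(H_c)<0 .
\]

\emph{Step 3: the pattern and its spectrum.} At the origin, the Jacobian of $(Z,W)$ in $(z,B)$ has determinant $-\alpha\chi/2\ne0$. So $Z=W=0$ has a solution
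\[
z=O(\phi),\qquad B=2a_0\phi/\alpha+O(\phi^2)>0,
\]
which is a pattern of minimal period $2l$. At this point the linearization of $\dot z=Z$, $\dot B=2BW$ has
\[
\Det=-2\chi a_0\phi+O(\phi^2),\qquad
\Tr=\Big(\frac{4a_0\gamma}{\alpha}-a_1\Big)\phi+O(\phi^2).
\]
In the Appendix we show that $\gamma/\alpha\to-\infty$ as $k\to0$, uniformly in $q$. Choose $l$ so large that $4a_0\gamma/\alpha-a_1\le-1$, and then take $\phi$ small. Then $\Tr<0<\Det$.

The linearization of \eqref{GH} at the pattern has three eigenvalues near zero. They are these two stable eigenvalues and the simple eigenvalue $0$ due to translation. The rest of the spectrum stays in the open left half-plane for small $\phi$. This implies asymptotic stability up to translation \citep[Section 5.1]{henry}.
\end{proof}

\section{Discussion}

The instability analysis of ZSS can be carried out without truncating the kernel. Their condition is sufficient for the original model but not necessary, and it can ask for almost twice the feedback that is needed. For $e_1<1$, the instability is accompanied by actual steady patterns, and not only near onset.

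The main ecological conclusion is that, in this model, a strong enough feedback does more than postpone the loss of vegetated states. It preserves them at every stress level. The reason is visible in \eqref{eE}. Spatial variation adds the positive term $D_S\|h'\|^2$ to the sediment budget, whereas erosion removes at most $\phi$, whatever the value of $e_1$. A modulation of relative size $\sqrt\phi$ can therefore hold the sediment at a height where grass grows. For slow erosion, long domains and large stress, the critical strength approaches
\[
\la=\frac{2D_S}{\sigma_2^2-\sigma_1^2},
\]
which involves only sediment diffusion and the two widths of the kernel.

The same mechanism calls for caution. The nonlocal term in \eqref{model} does not conserve sediment, and the patterns at large $e_1$ have a height at least proportional to $e_1$. A model in which this term saturates, or only redistributes sediment, may well have a finite tipping point.

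Several questions remain open. Theorem \ref{t:stab} concerns perturbations with the period of the pattern and does not give stability on $\R$. We have not estimated $\phi_0$, so we do not claim that Theorems \ref{t:sharp} and \ref{t:stab} cover the value $\phi=0.14$ simulated by ZSS. Finally, for $1\le e_1<\bar e$ we obtain patterns of some period for every $\la>\la_*$, but patterns on a prescribed domain only for large $\la$.

\section{Appendix}

We compute the coefficient $\gamma$ in \eqref{red}. Set $\phi=0$ and $\vartheta=0$. The derivatives of $\Phi$ and the quantities $r_n,\mu_n$ are evaluated at $H_c$, and $r=r_1=1/\kappa_1$. On the center manifold,
\begin{align*}
H&=H_c+z+A\cos kx+h_2A^2\cos2kx+\cdots,\\
G&=\Phi(H_c+z)+g_0A^2+(r+g_1z+g_3A^2)A\cos kx+g_2A^2\cos2kx+\cdots,
\end{align*}
with $\dot z=\alpha A^2/2+\cdots$ and $\dot A=\chi zA+\gamma A^3+\cdots$. The omitted terms do not contribute to the coefficients compared below. We have
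\[
D_SH_x^2=\tfrac12\alpha A^2(1-\cos2kx)+2\alpha h_2A^3(\cos kx-\cos3kx)+\cdots .
\]
The coefficients of $zA\cos kx$, $A^3\cos kx$ and $A^2\cos2kx$ in the equation for $H$ give
\begin{equation}\label{A1}
g_1=r\chi/\alpha,\qquad g_3=r(\gamma/\alpha-2h_2),\qquad h_2=\kappa_2g_2-\tfrac18 .
\end{equation}
With $G=m+u$ and $H=H_c+v$,
\[
G(\Phi-G)=-mu+m\Phi'v+\big(\tfrac12m\Phi''v^2+\Phi'uv-u^2\big)+\big(\tfrac12\Phi''uv^2+\tfrac16m\Phi'''v^3\big)+\cdots .
\]
Put $\mathcal N=\frac12m\Phi''+r\Phi'-r^2$. The coefficients of $A^2$, $A^2\cos2kx$ and $A^3\cos kx$ in the equation for $G$ give
\[
g_0=\frac{\mathcal N-\alpha\Phi'}{2m},\qquad g_2=r_2h_2+\frac{\mathcal N}{2(m+4d)},
\]
\[
r\gamma+\frac{\alpha g_1}{2}=-(m+d)g_3+(\Phi'-2r)\Big(g_0+\frac{g_2}{2}\Big)+\frac{r\Phi'+m\Phi''}{2}h_2+\frac{3r\Phi''+m\Phi'''}{8}.
\]
Combining these with \eqref{A1}, we obtain
\begin{equation}\label{A2}
(1-\mu_2)h_2=-\frac18+\frac{\kappa_2\mathcal N}{2(m+4d)},\qquad
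r(\alpha+m+d)\frac\gamma\alpha=\Gamma_1h_2+\Gamma_0,
\end{equation}
where
\begin{align*}
\Gamma_1&=2(m+d)r+\tfrac12(r\Phi'+m\Phi'')+\tfrac12(\Phi'-2r)r_2,\\
\Gamma_0&=(\Phi'-2r)\Big(g_0+\frac{\mathcal N}{4(m+4d)}\Big)+\frac{3r\Phi''+m\Phi'''}{8}-\frac{r\chi}{2}.
\end{align*}

Let $k\to0$. All limits are uniform in $q\in[0,q_0]$. We have $r,r_2\to\Phi'$, $\kappa_2\to1/\Phi'$ and $\mathcal N\to m\Phi''/2$, while $1-\mu_2$ is positive and tends to $0$. Since $\Phi''<0$,
\[
(1-\mu_2)h_2\to-\frac18+\frac{\Phi''}{4\Phi'}<-\frac18,
\]
so $h_2\to-\infty$. Also $\Gamma_1\to m(2\Phi'+\Phi''/2)\ge\frac32m\Phi'>0$, the term $\Gamma_0$ stays bounded, and $r(\alpha+m+d)\to m\Phi'>0$. By \eqref{A2}, $\gamma/\alpha\to-\infty$.

\end{document}
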